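\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle_Q}

\title[Rubio de Francia's inequality for the Walsh system]{An elementary proof of the Rubio de Francia inequality for the Walsh system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Osipov proved that $\|\sum f_m\|_p\le C_p\|(\sum|f_m|^2)^{1/2}\|_p$ for $1<p\le2$ whenever the Walsh spectra of the $f_m$ lie in disjoint intervals. We give a short self-contained proof, with $C_p=(3/(p-1))^{1/p}$. It consists of Bessel's inequality on a dyadic interval and one convexity computation. It needs no binary decomposition of the intervals, stopping times, maximal functions, interpolation or duality, and it quotes no $L^p$ estimate.
\end{abstract}

\maketitle

\section{The theorem and its known proofs}

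All functions are complex-valued and defined on $[0,1)$, and null sets are ignored. Let $r_k(t)=\operatorname{sign}\sin 2^k\pi t$ be the Rademacher functions. For $n=\sum_{k\ge0}n_k2^k$ with $n_k\in\{0,1\}$, the $n$th Walsh function is $w_n=\prod_k r_{k+1}^{n_k}$. The \emph{spectrum} of $g\in L^1$ is the set of $n\in\mathbb Z_+=\{0,1,2,\dots\}$ for which $\hat g(n)=\int gw_n\ne0$. We prove the main theorem of Osipov~\cite{O} in the following explicit form.

\begin{theorem}\label{main}
Let $1<p\le2$. Let $(I_m)$ be a finite or countable family of disjoint intervals in $\mathbb Z_+$, and let $f_m$ have spectrum in $I_m$. If $(\sum_m|f_m|^2)^{1/2}\in L^p$, then $\sum_mf_m$ converges in $L^p$ and
\begin{equation}\label{eq:main}
\int_0^1\Big|\sum_m f_m\Big|^p\le\frac{3}{p-1}\int_0^1\Big(\sum_m|f_m|^2\Big)^{p/2}.
\end{equation}
\end{theorem}

\subsection*{Previous work}
This is the Walsh analogue of Rubio de Francia's theorem~\cite{R}. I know of four earlier routes to it.

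\begin{enumerate}
\item Osipov~\cite{O} uses the binary digits of the endpoints to split each $I_m$ into pieces that become martingale differences after modulation. He then applies the vector-valued version of Gundy's weak type theorem, Marcinkiewicz interpolation, and the $\ell^2$-valued martingale square function inequality.

\item Tselishchev~\cite[\S\S2.1--2.2]{T} proves the dual form, which is \eqref{eq:dual} below with an unspecified constant. This is the simplest earlier proof that I know. It keeps Osipov's decomposition and proves a pointwise sharp function bound for an auxiliary operator. It concludes with the $\ell^2$-valued Fefferman--Stein inequality and the maximal theorem.

\item Borovitskiy, Osipov and Tselishchev~\cite{BOT} keep Osipov's reduction. They replace Gundy's theorem and interpolation by a piecewise defined Bellman function of four variables.

\item Di Plinio, Fl\'orez-Amatriain, Parissis and Roncal~\cite[Theorem~D]{DFPR} prove a stronger result, the dual form in $L^2(w)$ for $A_1$ weights $w$. The other exponents follow by extrapolation.
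\end{enumerate}
See~\cite{CH} for a recent account of Vilenkin and Banach space valued extensions.

\subsection*{What is new}
The contribution is the proof, together with the explicit constant that it gives. Write $\av{g}=|Q|^{-1}\int_Qg$. We compare the two sides of \eqref{eq:main} directly, without an auxiliary operator. For $f=\sum f_m$ and $F=(\sum|f_m|^2)^{1/2}$, Lemma~\ref{local} says that
\[
\av{F^2}\le\av{|f|^2}+2\av{F}^2\qquad\text{for every dyadic interval }Q.
\]
The factor $2$ counts the two ends of an interval $I_m$. Lemma~\ref{induction} says that this scalar inequality and the identity $\|f\|_2=\|F\|_2$ already imply \eqref{eq:main}. The first lemma replaces the combinatorial part of the proofs in \cite{O,T,BOT}, and the second replaces the $L^p$ theory on which they rest.

Section~\ref{sec:proof} is the whole proof. Section~\ref{sec:dual}, which is not needed for Theorem~\ref{main}, shows that the same argument gives the dual form.

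\subsection*{Borrowed ideas}
Local orthogonality is central in \cite{R,T,DFPR}. Setting aside the local frequencies at the jumps of a multiplier is familiar from multi-frequency Calder\'on--Zygmund decompositions; see \cite{NOT} and, for the Walsh system, \cite{CCDLO}. The induction in Lemma~\ref{induction} is an instance of Burkholder's method~\cite{B}, and a difference of local energies also serves as a variable in~\cite{BOT}. No result of these papers is used.

\section{The proof}\label{sec:proof}

\begin{lemma}\label{local}
Let $(I_m)$ be a finite family of disjoint, finite, nonempty intervals in $\mathbb Z_+$, and let $f_m$ be a linear combination of the $w_n$ with $n\in I_m$. Put $f=\sum f_m$ and $F=(\sum|f_m|^2)^{1/2}$. Then for every dyadic interval $Q\subset[0,1)$,
\[
\av{F^2}\le\av{|f|^2}+2\av{F}^2 .
\]
\end{lemma}

\begin{proof}
Let $|Q|=2^{-k}$. For $j\ge0$ put $e_j=w_{2^kj}$ and $B_j=[2^kj,2^k(j+1))\cap\mathbb Z_+$. On $Q$ the functions $r_1,\dots,r_k$ are constant, while $r_{k+1},r_{k+2},\dots$ are independent symmetric signs. Hence the $e_j$ are orthonormal in $L^2(Q,dt/|Q|)$, and
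\begin{equation}\label{eq:block}
w_n=\pm e_j\ \text{ on $Q$, with a constant sign, whenever } n\in B_j.
\end{equation}
Let $B_{a_m}$ and $B_{b_m}$ be the first and last blocks that meet $I_m$; they may coincide. By \eqref{eq:block}, $f_m|_Q$ is a linear combination of $e_{a_m},\dots,e_{b_m}$, so
\[
\av{F^2}=\sum_m\ \sum_{a_m\le j\le b_m}|\av{f_me_j}|^2 .
\]

If $a_m<j<b_m$, then $B_j$ lies in $I_m$ and meets no other interval of the family. Thus $j$ determines $m$, and $\av{f_me_j}=\av{fe_j}$. By Bessel's inequality these terms add up to at most $\av{|f|^2}$.

The vector $(\av{f_me_{a_m}})_m$ is the average over $Q$ of the vector function $(f_me_{a_m})_m$, whose Euclidean length at each point is $F$. By the triangle inequality, the terms with $j=a_m$ add up to at most $\av{F}^2$. The same holds for $j=b_m$.
\end{proof}

\begin{lemma}\label{induction}
Let $F,G\ge0$ be constant on each dyadic interval of length $2^{-N}$. Suppose that $\int_0^1G^2=\int_0^1F^2$ and that
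\begin{equation}\label{eq:hyp}
\av{F^2}\le\av{G^2}+2\av{F}^2
\end{equation}
for every dyadic $Q\subset[0,1)$. Then $\int_0^1G^p\le\frac3{p-1}\int_0^1F^p$ for $1<p\le2$.
\end{lemma}

\begin{proof}
To each dyadic interval $Q$ attach the numbers
\[
x=\av{F},\qquad y=\av{G^2-F^2}+3x^2,\qquad U(Q)=y^{p/2}-\frac{3}{p-1}\,x^p .
\]
Hypothesis \eqref{eq:hyp} says exactly that $y\ge x^2$. We claim that the two halves $Q_\pm$ of $Q$ satisfy
\begin{equation}\label{eq:step}
\tfrac12\big(U(Q_+)+U(Q_-)\big)\le U(Q).
\end{equation}
The numbers attached to the halves obey
\[
x_\pm=x\pm d\ \text{ with } |d|\le x,\qquad \tfrac12(y_++y_-)=y+3d^2 .
\]
If $x=0$, then $d=0$ and \eqref{eq:step} is the concavity of $t^{p/2}$. Let $x>0$. Bounding $t^{p/2}$ by its tangent at $y$, and then using $y\ge x^2$ and $p\le 2$, we get
\[
\tfrac12\big(y_+^{p/2}+y_-^{p/2}\big)-y^{p/2}
\le\frac{3p}2\,y^{p/2-1}d^2\le\frac{3p}2\,x^{p-2}d^2 .
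\]
Since $\binom p{2i}\ge0$ for $1<p\le2$, the binomial series gives
\[
\tfrac12\big(x_+^p+x_-^p\big)-x^p
=\sum_{i\ge1}\binom p{2i}x^{p-2i}d^{2i}\ge\frac{p(p-1)}2\,x^{p-2}d^2 .
\]
Subtracting $3/(p-1)$ times the second estimate from the first proves \eqref{eq:step}.

If $|Q|=2^{-N}$, then $x=F$ and $y=G^2+2F^2\ge G^2$ on $Q$. If $Q=[0,1)$, then $y=3x^2$. So $N$ iterations of \eqref{eq:step} give
\begin{align*}
\int_0^1\Big(G^p-\frac3{p-1}F^p\Big)
&\le\sum_{|Q|=2^{-N}}|Q|\,U(Q)\le U([0,1))\\
&=\Big(3^{p/2}-\frac3{p-1}\Big)\Big(\int_0^1F\Big)^p\le0 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a family as in Lemma~\ref{local}, orthogonality gives $\int|f|^2=\int F^2$. Hence Lemma~\ref{induction} with $G=|f|$ gives \eqref{eq:main}.

It remains to pass to the limit. The operator $E_Ng=\sum_{n<2^N}\hat g(n)w_n$ averages $g$ over the dyadic intervals of length $2^{-N}$, because $w_0,\dots,w_{2^N-1}$ form an orthonormal basis of the corresponding step functions. Therefore $E_Ng\to g$ in $L^p$ for $g\in L^p$. For an arbitrary finite family, apply \eqref{eq:main} to the functions $E_Nf_m$ and the intervals $I_m\cap[0,2^N)$, omitting the empty ones, and let $N\to\infty$. For an infinite family $f_1,f_2,\dots$, the finite case gives
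\[
\Big\|\sum_{M<m\le M'}f_m\Big\|_p^p\le\frac3{p-1}\int_0^1\Big(\sum_{m>M}|f_m|^2\Big)^{p/2},
\]
which tends to $0$ as $M\to\infty$ by dominated convergence. So the series converges in $L^p$, and \eqref{eq:main} passes from the partial sums to the sum.
\end{proof}

\section{A complement: the dual form}\label{sec:dual}

Write $P_Ig=\sum_{n\in I}\hat g(n)w_n$. The usual passage from Theorem~\ref{main} to its dual form uses an $\ell^2$-valued bound for the projections $P_I$. Our argument does not need that bound either.

\begin{corollary}
For disjoint intervals $I_m\subset\mathbb Z_+$, $2\le q<\infty$ and $g\in L^q$,
\begin{equation}\label{eq:dual}
\Big\|\Big(\sum_m|P_{I_m}g|^2\Big)^{1/2}\Big\|_q\le\big(3(q-1)\big)^{1-1/q}\,\|g\|_q .
\end{equation}
\end{corollary}

\begin{proof}
First suppose that there are finitely many intervals, all finite and nonempty. Let $h_m$ be arbitrary Walsh polynomials, and put
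\[
f=\sum_mP_{I_m}h_m,\qquad F^2=\sum_m|h_m|^2,\qquad G^2=|f|^2+\sum_m|h_m-P_{I_m}h_m|^2 ,
\]
with $F,G\ge0$. By orthogonality, $\int G^2=\int F^2$. With $e_j,a_m,b_m$ as in the proof of Lemma~\ref{local}, we have $\av{F^2}=\sum_m\sum_{j\ge0}|\av{h_me_j}|^2$. By \eqref{eq:block}, the number $\av{h_me_j}$ depends only on the Walsh coefficients of $h_m$ in $B_j$.

As before, the terms with $a_m<j<b_m$ add up to at most $\av{|f|^2}$, and those with $j\in\{a_m,b_m\}$ to at most $2\av{F}^2$. In each remaining term $B_j$ misses $I_m$, so $h_m$ may be replaced by $h_m-P_{I_m}h_m$. By Bessel's inequality these terms add up to at most $\sum_m\av{|h_m-P_{I_m}h_m|^2}$. This proves \eqref{eq:hyp}.

Let $p=q/(q-1)$. Since $|f|\le G$, H\"older's inequality and Lemma~\ref{induction} give
\[
\Big|\int_0^1\sum_mh_m\,P_{I_m}g\Big|=\Big|\int_0^1fg\Big|\le\big(3(q-1)\big)^{1/p}\,\|F\|_p\,\|g\|_q .
\]
Taking the supremum over all $(h_m)$ with $\|F\|_p\le1$ gives \eqref{eq:dual}.

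In general, apply this to the intervals $I_m\cap[0,n)$. As $n\to\infty$, the corresponding square functions converge in $L^2$ to the one in \eqref{eq:dual}. Fatou's lemma along an almost everywhere convergent subsequence finishes the proof.
\end{proof}

\end{document}
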